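\documentclass[prb]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Scaling law and sum rules for the orientational peak
in dense molecular fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectra of dense fluids of hard ellipsoids contain an extra peak whose
position has been found numerically to vary as $I^{-1/2}$ with the moment of
inertia $I$. We derive this law from the full nonlinear molecular mode
coupling equations, for arbitrary finite cut-offs. Under two nondegeneracy
conditions the entire low frequency spectrum converges for $I\to\infty$ to a
master spectrum, which is the unique solution of a closed equation. An
orientational band appears exactly when freezing the orientations raises the
nonergodicity parameter. Its second moment, and in the glass its weight, follow
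from static equations. The law does not require a precursor of nematic order.
\end{abstract}

\maketitle

In a simple liquid the particle mass only sets the unit of time. A liquid of
linear molecules has two inertial parameters, the mass $M$ and the moment of
inertia $I$, and their ratio can change the shape of a spectrum while leaving
all static correlations untouched. Within mode coupling theory \cite{goetze}
and its molecular version (MMCT) \cite{schilling}, this ratio does not move the
glass transition either. Varying $I$ is therefore a clean way to find out which
parts of a spectrum are due to rotation.

Theenhaus, Letz, Latz, Schilling and Allen \cite{source} did this for
ellipsoids of aspect ratio $1.8$, by simulation and by solving the MMCT
equations with $l\le2$. Between the $\alpha$ peak and the microscopic band they
found an additional peak, even in the center of mass spectrum. For four values
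of $I$ its position followed $\omega_{op}\propto I^{-1/2}$. They concluded that
the peak is caused by the $l=2$ mode at wave number $q=0$, which is softened by
a precursor of nematic order. The peak was also found for dipolar hard spheres
and schematic models \cite{dipolar}, and for other aspect ratios \cite{latz}.
The analytical arguments of these papers drop the time dependent part of the
memory kernel, although this is the part which carries a rotational frequency
from one wave number to another. To our knowledge the law has not been derived
from the nonlinear equations, and no formula is known for the weight or the
shape of the peak.

The mathematical theory of mode coupling equations provides existence,
uniqueness and positivity of solutions, and a maximum theorem for their long
time limits \cite{haussmann,sjogren,mixtures}. Lang, Schilling and Franosch
\cite{channels} extended these results to several decay channels. They concern
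fixed kinetic parameters, and the limit $I\to\infty$, which closes a channel,
is singular. Such a limit need not commute with $t\to\infty$, as was recognized
for confined liquids \cite{planar}, and the opening of a channel by particle
swaps is known to shift the dynamical transition \cite{ikeda,szamel}. We borrow
this picture of two arrested states. What we add is a proof of convergence for
the dynamics which connects them, together with its equation and its sum rules.

We set $k_BT=1$ and collect the tensorial density correlators $S^m_{ll'}(q,t)$
of the $q$-frame in a real symmetric matrix $S(t)$, with one block for each
pair $(q,|m|)$. As in the numerical work, $l\le l_{max}$ and $q$ runs over a
finite grid of positive values. Both cut-offs are arbitrary. The static
structure factor is $S=S(0)>0$, where matrix inequalities are meant in the
sense of quadratic forms. Each density has a translational current ($T$) and,
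for $l>0$, a rotational one ($R$). Let $\Pi_T$ and $\Pi_R$ project on these
channels, and let $B$ map densities to currents, with diagonal components
$B_T=q$ and $B_R=\sqrt{l(l+1)}$. The MMCT equations \cite{schilling,dipolar}
read
\begin{equation}
\begin{gathered}
\dot S(t)=-B^\top j(t),\qquad j(0)=0,\qquad K(t)=\F[S(t)],\\
\Theta\,\partial_t j(t)+\gamma\Pi_Tj(t)+\int_0^tK(t-t')j(t')\,dt'=BS^{-1}S(t),
\end{gathered}
\label{eom}
\end{equation}
with $\Theta=M\Pi_T+I\Pi_R$. We allow a bare friction $\gamma\ge0$;
Ref.~\cite{source} has $\gamma=0$. The functional $\F[X]=\F[X,X]$ comes from a
symmetric bilinear map between real symmetric block matrices, and it does not
depend on $M$ or $I$. It is a sum of terms $V(X\otimes Y)V^\dagger$, see
Eq.~(8) of Ref.~\cite{latz}, so that
\begin{equation}
\F[X,Y]\ge0\quad\text{for}\quad X,Y\ge0 .
\label{pos}
\end{equation}
Any pair $(S,\F)$ with these properties will be called a static input. For
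$I=\infty$ the rotational currents vanish and only the $T$ components of
Eq.~(\ref{eom}) remain. We call this the \emph{frozen} system.

By a correlator we mean a function $X(t)=\int\cos(\omega t)\,d\nu(\omega)$ with
a finite even measure $\nu$ whose values are real nonnegative matrices. An atom
of $\nu$ is called a line, and the line at $\omega=0$ is the elastic line. We
use the transform
\begin{equation}
\tilde X(s)=s\int_0^\infty e^{-st}X(t)\,dt=\int L_s(\omega)\,d\nu(\omega),
\qquad L_s(\omega)=\frac{s^2}{s^2+\omega^2}.
\end{equation}
With $A=BS^{-1}B^\top$, elimination of $j$ turns Eq.~(\ref{eom}) into
\begin{equation}
\tilde S(s)=\Phi\big(s^2\Theta+s\gamma\Pi_T+\tilde K(s)\big),\qquad
\Phi(Q)=S-B^\top(A+Q)^{-1}B .
\label{lap}
\end{equation}
The susceptibility is $\chi(z)=S-\tilde S(-iz)$. We read its spectrum with an
arbitrarily small, fixed relative resolution $0<\eta<\pi/2$,
\begin{equation}
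\chi''_\eta(\omega)=\operatorname{Im}\chi(\omega e^{i\eta})
=\int k_\eta(\omega'/\omega)\,d\nu(\omega'),\qquad
k_\eta(u)=\frac{u^2\sin2\eta}{u^4-2u^2\cos2\eta+1}.
\label{chi}
\end{equation}
For $\eta\to0$ this becomes the usual $\omega S''(\omega)$.

The static quantities that we need are fixed points. For real $Q\ge0$ one has
\begin{equation}
x^\top\Phi(Q)x=\min_u\big[(Sx-B^\top u)^\top S^{-1}(Sx-B^\top u)+u^\top Qu\big],
\label{var}
\end{equation}
which also defines $\Phi$ when $A+Q$ is singular. Hence $0\le\Phi\le S$, and
$\Phi$ is increasing and continuous along decreasing sequences. By
Eq.~(\ref{pos}), $\F[X]$ is increasing for $X\ge0$. For $0\le b\le\infty$ the
iteration
\begin{equation}
X\mapsto\Phi\big(b\Pi_R+\F[X]\big),
\label{map}
\end{equation}
started at $S$, therefore decreases to a fixed point $X(b)$. This fixed point
dominates every $X\ge0$ which lies below its own image. Here $b=\infty$ means
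$u_R=0$ in Eq.~(\ref{var}). We write
\begin{equation}
F=X(0)\le X(b)\le X(\infty)=P .
\end{equation}
The matrix $F$ is the usual nonergodicity parameter, and $P$ is that of the
frozen system.

Put $D=A+\F[P]$. Since $q>0$, the block $D_{TT}\ge A_{TT}$ is positive
definite, and block inversion gives
\begin{equation}
(D+b\Pi_R)^{-1}=G+E(b+\Sigma)^{-1}E^\top,\qquad
G=\begin{pmatrix}D_{TT}^{-1}&0\\0&0\end{pmatrix},\quad
E=\begin{pmatrix}-D_{TT}^{-1}D_{TR}\\ \one\end{pmatrix},
\label{block}
\end{equation}
where $\Sigma=D_{RR}-D_{RT}D_{TT}^{-1}D_{TR}\ge0$. We define
\begin{equation}
U=B^\top E,\qquad \C[Y]=2B^\top G\,\F[P,Y]\,GB .
\end{equation}
The map $\C$ is the stability matrix of the frozen system, that is, the
derivative of (\ref{map}) at $X=P$ for $b=\infty$. It preserves positivity. Our
two conditions concern only the frozen system:
\begin{itemize}
\item[(A)] Its spectral measure $\nu_\infty$ has no line at $\omega\ne0$.
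\item[(B)] The spectral radius of $\C$ is smaller than one.
\end{itemize}
The first excludes undamped oscillations and holds whenever the frozen
correlator has a long time limit. The second excludes the glass transition
singularities of the frozen system. We show below that (A) always holds for
$\gamma>0$, give a static criterion for it when $\gamma=0$, and show in which
sense (B) is generic.

Our main result is the following. \emph{Let $I_n\to\infty$ at fixed $M$ and
$\gamma$. Let the static inputs be fixed, or more generally converge, and let
their limit obey (A) and (B). Denote the solutions of Eq.~(\ref{eom}) by
$S_n(t)$ and their spectral measures by $\nu_n$.}
\begin{itemize}
\item[(i)] \emph{There is exactly one correlator
$\Psi(\tau)=\int\cos(w\tau)\,dr(w)$ with finite second moment such that, for
$p>0$,}
\begin{equation}
\tilde\Psi(p)=\Phi\big(p^2\Pi_R+\tilde K_\Psi(p)\big),\qquad
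K_\Psi(\tau)=\F[\Psi(\tau)],\qquad\Psi(0)=P .
\label{master}
\end{equation}
\item[(ii)] \emph{One can split $\nu_n$ into a slow and a fast part. In the
variable $w=\omega\sqrt{I_n}$ the slow part converges weakly to $r$. In the
variable $\omega$ the fast part converges weakly to $\nu_\infty-P\delta_0$.
Moreover $S_n(\tau\sqrt{I_n})\to\Psi(\tau)$ in mean square on bounded
intervals.}
\item[(iii)] \emph{The second moment $W=\int w^2dr$ and the inelastic weight
$\Delta=r(\{w\ne0\})$ obey}
\begin{equation}
W=(1-\C)^{-1}[UU^\top],\qquad \Delta\le P-F .
\label{sum}
\end{equation}
\emph{One has $W\ne0$ if and only if $P\ne F$. If $r$ has no line at $w\ne0$,
then $\Delta=P-F$. This is so in every glass with $F>0$ which satisfies the
criterion (\ref{self}) below.}
\item[(iv)] \emph{If $x^\top Wx>0$, then for every $\eta$ and all large $n$ the
spectrum $x^\top\chi''_\eta(\omega)x$ has a local maximum at}
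\begin{equation}
\omega_{op}=\big(w_{op}+o(1)\big)\,I_n^{-1/2},\qquad 0<w_{op}<\infty ,
\label{law}
\end{equation}
\emph{and its height tends to a positive constant. Both this constant and
$w_{op}$ depend only on $x$, $\eta$ and the limiting static input.}
\end{itemize}

The proof rests on a bound which holds without conditions (A) and (B).
\emph{For every $0<I\le\infty$ and every $s>0$,}
\begin{equation}
\tilde S(s)\ge X(Is^2).
\label{bound}
\end{equation}
This extends the lower bound of the maximum theorem \cite{sjogren,channels}
from infinite time to all time scales.

To derive it we recall the iterative construction of the solution
\cite{haussmann,channels}. If $K$ is a given correlator, the linear equations
in (\ref{eom}) yield
\[
\tilde S(s)/s=\big[sS^{-1}+S^{-1}B^\top
\big(s\Theta+\gamma\Pi_T+\tilde K(s)/s\big)^{-1}BS^{-1}\big]^{-1}.
\]
This function is analytic with positive Hermitian part for
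$\operatorname{Re}s>0$. It is real symmetric for real $s$ and behaves as $S/s$
for $s\to\infty$. By the Herglotz representation $S(t)$ is a correlator. By
Eq.~(\ref{pos}) so is $\F[S(t)]$, and its transform is
\begin{equation}
\iint L_s(\omega+\omega')\,\F[d\nu(\omega),d\nu(\omega')] .
\label{conv}
\end{equation}
Start with $S^{(0)}(t)\equiv S$, and let $S^{(k+1)}$ solve the linear equations
with kernel $\F[S^{(k)}(t)]$. All iterates lie between $-S$ and $S$, so their
currents are uniformly bounded on a bounded time interval. There the norm $e_k$
of the difference of successive pairs $(S^{(k)},j^{(k)})$ obeys
$e_k(t)\le c\int_0^t(e_k+e_{k-1})\,dt'$. Gronwall's inequality gives
$e_k=O((c't)^k/k!)$, and the iterates converge locally uniformly to a
correlator which solves Eq.~(\ref{eom}). The same estimate gives uniqueness. It
also gives continuous dependence, on bounded time intervals, on the static
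input and on $1/I\ge0$.

Now convexity of $u\mapsto s^2/(s^2+u)$ implies
\[
\tfrac12\big[L_s(\omega+\omega')+L_s(\omega-\omega')\big]
\ge\frac{s^2}{s^2+\omega^2+\omega'^2}\ge L_s(\omega)L_s(\omega').
\]
Since $\nu$ is even, the expression (\ref{conv}) is at least
$\F[\tilde S(s)]$, however strongly the correlator oscillates. With
Eq.~(\ref{lap}) and the monotonicity of $\Phi$ we obtain
\[
\tilde S^{(k+1)}(s)\ge\Phi\big(Is^2\Pi_R+\F[\tilde S^{(k)}(s)]\big).
\]
Because $\tilde S^{(0)}=S\ge X(Is^2)$, induction on $k$ proves
Eq.~(\ref{bound}).

A first consequence concerns the elastic line
$Z=\lim_{s\downarrow0}\tilde S(s)$. We have $Z\ge F$ for finite $I$, and
$Z\ge P$ for the frozen system. If there are no other lines, the expression
(\ref{conv}) decreases to $\F[Z]$ as $s\downarrow0$. Then $Z$ is a fixed point
by Eq.~(\ref{lap}), and maximality gives $Z=F$ or $Z=P$, respectively. In
particular (A) implies $\nu_\infty(\{0\})=P$.

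Let us next examine the two conditions. That friction excludes lines at
$\omega\neq0$ is known \cite{franosch}. Without friction the same is achieved
by scattering from the arrested structure, provided each mode couples to
itself:
\begin{equation}
u^\top\F[\one,B^\top uu^\top B]\,u>0\quad
\text{for every current vector $u$ in one block with }B^\top u\ne0 .
\label{self}
\end{equation}
The left side is a sum of squared vertices, so the criterion fails only if all
of them vanish together. \emph{If $Z>0$ and Eq.~(\ref{self}) holds, there is no
line at any $\omega_0\ne0$.} To see this, consider
\[
Y(s)=\big[s\Theta+\gamma\Pi_T+(A+\tilde K(s))/s\big]^{-1}.
\]
This matrix is symmetric, and analytic with positive Hermitian part for
$\operatorname{Re}s>0$. By the Herglotz representation,
$\epsilon Y(i\omega_0+\epsilon)$ tends to a real matrix $N\ge0$ as
$\epsilon\downarrow0$. By Eq.~(\ref{lap}) the line of $S(t)$ at $\omega_0$ has
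weight $S_0=B^\top NB/\omega_0^2$. Likewise $\epsilon Y^{-1}$ tends to the
weight $K_0$ of the line of $K$, and Eq.~(\ref{pos}) gives
$K_0\ge2\F[Z,S_0]$. The product of the two limits is
$K_0N=\lim\epsilon^2=0$. Write $N=\sum_iu_iu_i^\top$ block by block, and let
$z_0>0$ be the lowest eigenvalue of $Z$. Then
\[
0=\tr K_0N\ge\frac{2z_0}{\omega_0^2}\sum_iu_i^\top
\F[\one,B^\top u_iu_i^\top B]\,u_i .
\]
Thus all $B^\top u_i$ vanish, and $S_0=0$. Restricted to the $T$ channel, this
argument proves (A) whenever $P>0$ and Eq.~(\ref{self}) holds. For $\gamma>0$
the frozen system has $\|Y\|\le1/\gamma$, so that $N=0$ and (A) needs no
assumption.

As to (B), multiply $\F$ by a coupling constant $v>0$. \emph{Among the values
of $v$ with $P=0$ or $P>0$, at most finitely many violate (B).} For $P=0$ we
have $\C=0$. In general $P(v)$ is increasing. It is also semialgebraic by the
Tarski--Seidenberg theorem, being the largest nonnegative solution of a
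rational equation. It is therefore differentiable outside a finite set, and
there the fixed point equation gives $P'=\C[P']+\C[P]/2v$. Since $P'\ge0$,
iteration shows that all partial sums of $\sum_{k\ge1}\C^k[P]$ are bounded by
$2vP'$. Hence $\C^k[P]\to0$. For $P>0$ this implies $\C^k\to0$, which is (B).

We now prove (i) and (ii). The first step is to show that the plateau $P$
survives up to times of order $\sqrt I$. By (B) the matrix
$H=\sum_{k\ge0}\C^k[\one]$ exists, and $\C[H]=H-\one\le\kappa H$ with some
$\kappa<1$. In the norm $|Y|_H=\min\{a:-aH\le Y\le aH\}$ the map $\C$ contracts
by the factor $\kappa$. Block inversion shows that the map (\ref{map}) is
smooth in $X$, in $1/b$ and in the static input, near $X=P$ and $1/b=0$. Let
$d_n\to0$ be the distance of the $n$th input from the limit. For large $n$ and
$b$ the map then has Lipschitz constant at most $(1+\kappa)/2$ on a fixed ball
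around $P$, and it moves $P$ by $O(1/b+d_n)$. Its iterates starting from $P$
remain nonnegative and converge to a fixed point within $O(1/b+d_n)$ of $P$.
The maximal fixed point lies above this one. By Eq.~(\ref{bound}) there are
constants $c$ and $p_0$ such that
\begin{equation}
\tilde S_n(p/\sqrt{I_n})\ge P-c\,(p^{-2}+d_n)\,\one\qquad(p\ge p_0)
\label{plateau}
\end{equation}
for all large $n$. For a fixed input this holds at every value of $I$.

The second step separates the spectrum. Continuous dependence and L\'evy's
theorem give $\nu_n\to\nu_\infty$ weakly. By (A),
$\nu_n([-a,a])\to\nu_\infty([-a,a])$ for every $a>0$, and the right side tends
to $P$ as $a\to0$. We can therefore let $a_n\to0$ so slowly that
$a_n\sqrt{I_n}\to\infty$ and $\nu_n([-a_n,a_n])\to P$. The slow part is the
restriction of $\nu_n$ to this interval, and we call it $r_n$ when it is
written in the variable $w$. The remainder $\nu_n^f$ converges weakly to
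$\nu^f=\nu_\infty-P\delta_0$, which has no lines at all. The contribution of
$\nu_n^f$ to the left side of Eq.~(\ref{plateau}) is $O(p^2/a_n^2I_n)$. Since
$r_n(\mathbb R)\to P$, we find
\begin{equation}
\limsup_{n\to\infty}\int\frac{w^2}{p^2+w^2}\,\tr dr_n(w)\le\frac{c'}{p^2}
\qquad(p\ge p_0).
\label{tight}
\end{equation}
The integrand is at least $1/2$ for $|w|\ge p$, so the $r_n$ are tight: no
weight is left between the frequency scales $I^{-1/2}$ and $1$. Every
subsequence has a further subsequence with a weak limit $r$ of total weight
$P$. Multiplying Eq.~(\ref{tight}) by $p^2$ and letting $p\to\infty$ shows that
$r$ has a finite second moment. Let $\Psi$ be its correlator.

The third step closes the equation. Two fast frequencies can add up to a slow
one in Eq.~(\ref{conv}), and we must show that such beats are negligible. The
terms with at least one fast factor are bounded by a constant times
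\[
J_n(s)=\iint L_s(\omega+\omega')\,\tr d\nu_n^f(\omega)\,\tr d\nu_n(\omega').
\]
This function increases with $s$. For any fixed $s>0$, therefore,
\[
\limsup_{n\to\infty}J_n(p/\sqrt{I_n})\le
\iint L_s(\omega+\omega')\,\tr d\nu^f(\omega)\,\tr d\nu_\infty(\omega').
\]
As $s\to0$ the right side tends to the product measure of the set
$\omega+\omega'=0$, which is zero because $\nu^f$ has no lines. The term with
two slow factors converges along the subsequence to $\tilde K_\Psi(p)$. At
$s=p/\sqrt{I_n}$ we also have $s^2\Theta+s\gamma\Pi_T\to p^2\Pi_R$. Since
$A+p^2\Pi_R>0$, we may pass to the limit in Eq.~(\ref{lap}), and $\Psi$ solves
Eq.~(\ref{master}). Furthermore, the fast part $S_n^f(t)$ of the correlator
obeys $s\int_0^\infty e^{-st}\tr S_n^f(t)^2dt\le J_n(s)$, while the slow part
converges locally uniformly in $\tau$. This gives the mean square convergence.

The fourth step is uniqueness, which removes the need for subsequences. It is
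not automatic, because Eq.~(\ref{master}) has no translational inertia and the
kernel acts back on the correlator instantaneously. Let $\Psi_1$ and $\Psi_2$
be solutions as in (i), with kernels $K_i$, and put
$y=\dot\Psi_1-\dot\Psi_2$. The functions $\dot\Psi_i$ and
$\dot K_i=2\F[\Psi_i,\dot\Psi_i]$ are bounded, and $\tilde K_i-\F[P]$ is the
ordinary Laplace transform of $\dot K_i$. We work in the convolution algebra
with norm $\|f\|_\lambda=\int_0^\infty e^{-\lambda\tau}|f(\tau)|\,d\tau$ and
unit $\delta$. By Eq.~(\ref{block}), $(D+p^2\Pi_R)^{-1}$ is the Laplace
transform of
\[
G\,\delta(\tau)+E\,\frac{\sin(\sqrt\Sigma\,\tau)}{\sqrt\Sigma}\,E^\top .
\]
The second term has norm $O(\lambda^{-2})$, and
$\|\dot K_i\|_\lambda=O(\lambda^{-1})$. For large $\lambda$ the Neumann series
then shows that $(A+p^2\Pi_R+\tilde K_i)^{-1}$ is the transform of
$G\delta+h_i$, with $\|h_i\|_\lambda=O(\lambda^{-1})$. The resolvent identity
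applied to Eq.~(\ref{master}) gives
\[
y=B^\top(G\delta+h_1)*(\dot K_1-\dot K_2)*(G\delta+h_2)B .
\]
Here $\dot K_1-\dot K_2=2\F[\Psi_1,y]+2\F[\Psi_1-\Psi_2,\dot\Psi_2]$, and
$\|\Psi_1-\Psi_2\|_\lambda\le\|y\|_\lambda/\lambda$. Consequently
\begin{equation}
y(\tau)=2B^\top G\,\F[\Psi_1(\tau),y(\tau)]\,GB+e(\tau),\qquad
\|e\|_\lambda=O(\lambda^{-1})\,\|y\|_\lambda .
\label{inst}
\end{equation}
Being a correlator, $\Psi_1$ lies between $-P$ and $P$. For $-H\le Y\le H$,
Eq.~(\ref{pos}) thus implies
\[
\F[P,H]\pm\F[\Psi_1,Y]
=\tfrac12\F[P+\Psi_1,H\pm Y]+\tfrac12\F[P-\Psi_1,H\mp Y]\ge0 .
\]
It follows that the first term in Eq.~(\ref{inst}) has $H$-norm at most
$\kappa|y(\tau)|_H$ at all times. All matrix norms are equivalent, so
$\int_0^\infty e^{-\lambda\tau}|y|_H\,d\tau$ is at most
$\kappa+O(\lambda^{-1})$ times itself. For large $\lambda$ this forces $y=0$.
The proof of (i) and (ii) is complete.

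The sum rules come from the two ends of the $p$ axis. For large $p$ we have
$\tilde\Psi=P-W/p^2+o(p^{-2})$ and
$\tilde K_\Psi=\F[P]-2\F[P,W]/p^2+o(p^{-2})$. Equation (\ref{block}) gives
\[
(A+p^2\Pi_R+\tilde K_\Psi)^{-1}
=G+p^{-2}\big(EE^\top+2G\,\F[P,W]\,G\big)+o(p^{-2}).
\]
Inserting this into Eq.~(\ref{master}) yields $W=UU^\top+\C[W]$, the first
relation in (\ref{sum}). Next, Eq.~(\ref{bound}) for a fixed input gives
$\tilde\Psi(p)\ge X(p^2)\ge F$. Hence $r(\{0\})\ge F$ and $\Delta\le P-F$. Our
arguments on the elastic line and on lines at nonzero frequency apply unchanged
to Eq.~(\ref{master}), with $\Theta$ replaced by $\Pi_R$ and $\gamma=0$. They
give the stated cases of equality. If $P=F$, then $\Delta=0$ and $W=0$.
Conversely, if $W=0$, then $\Psi\equiv P$, and Eq.~(\ref{master}) with
$p\downarrow0$ gives $P=\Phi(\F[P])$, so that $P=F$. This proves (iii).

Finally, $k_\eta(u)$ and $uk_\eta'(u)$ are bounded, and $k_\eta$ vanishes at
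zero and at infinity. By (ii) the spectra of $S_n$ therefore obey
\begin{equation}
\chi''_\eta(w/\sqrt{I_n})\longrightarrow\int k_\eta(w'/w)\,dr(w'),
\label{shape}
\end{equation}
uniformly on compact subsets of $0<w<\infty$. For $x^\top Wx>0$ the $xx$
element of the right side is positive and analytic in $w$, and it tends to zero
for $w\to0$ and $w\to\infty$. It thus has an isolated maximum $w_{op}$. An
isolated maximum persists under uniform convergence, which proves (iv).

These results give a precise form to the coupling mechanism proposed in
Refs.~\cite{source,dipolar}. In the series $W=\sum_k\C^k[UU^\top]$ the first
term describes rotations which the centers of mass follow adiabatically. Each
application of $\C$ passes this motion on to other $q$, $l$ and $m$. All terms
are nonnegative, so the peak appears in every spectrum which is reached by one
of them, including that of the centers of mass. The additional plateau which
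develops with growing $I$ has the height $P$. If $P=0$, no weight remains at
frequencies of order $I^{-1/2}$, at any wave number of the grid.

The state studied in Ref.~\cite{source} is a liquid close to the glass
transition, and this is why we allowed the input to vary with $n$. Let liquid
states approach a transition point with $0\ne F\ne P$ at which (A) and (B)
hold, and let $I_n\to\infty$ at any rate. The $\nu_n$ have no elastic line, but
$r(\{0\})\ge F$. The spectrum therefore splits into three bands. The $\alpha$
process, of weight at least $F$, lies at $\omega\ll I^{-1/2}$. The
orientational band lies at $\omega\sim I^{-1/2}$ and has the shape
(\ref{shape}). The microscopic band has weight $S-P$ and becomes independent of
$I$.

Nothing in the proof refers to small wave numbers or to a large value of
$S_{22}$. A schematic model, with couplings of the type considered in
Ref.~\cite{dipolar}, shows that all our conditions can be met without them.
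Take a single wave number $q=1$ and two scalar correlators $x_0$ and $x_2$, for
$l=0$ and $l=2$. Let $S=\one$, $\gamma=0$ and
\begin{equation}
K_0^{TT}=\tfrac v2(x_0^2+x_2^2),\qquad K_2^{TT}=vx_0x_2,\qquad
K_2^{RR}=6vx_0x_2,\qquad K_2^{TR}=0 .
\end{equation}
For $v>4$ both components of $P$ equal $f=(1+\sqrt{1-4/v})/2$. The criterion
(\ref{self}) is satisfied, so (A) holds. Both components of $\C[y]$ equal
$(1-f)(y_0+y_2)$. The spectral radius is $2(1-f)<1$, so (B) holds. The
components of $UU^\top$ are $0$ and $6f^2$, and Eq.~(\ref{sum}) gives for the
center of mass correlator
\begin{equation}
W_0=\frac{6f^2(1-f)}{2f-1}>0 .
\end{equation}
Its spectrum thus has a peak obeying Eq.~(\ref{law}) for every $v>4$.

This range contains liquids as well as glasses. The equations for $F$ are
$x_0/(1-x_0)=v(x_0^2+x_2^2)/2$ and $x_2/(1-x_2)=vx_0x_2/2$. For $v\ge8$ the
pair $(1/2,1/2)$ lies below its image, so $F>0$. For $v=9/2$ a nonzero $x_2$
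must equal $1-4/(9x_0)$. Starting from $x_0\le f=2/3$, one finds in turn
$x_2\le1/3$, $x_0\le5/9$, $x_2\le1/5$ and $x_0<4/9$. Hence $x_2=0$. Then also
$x_0=0$, because $x_0(1-x_0)=4/9$ has no real solution. So $F=0$, although
$P=2/3$.

The scaling $\omega_{op}\propto I^{-1/2}$ can therefore not serve as a test for
the nematic mode at $q=0$, as it does in Ref.~\cite{source}. This agrees with
the numerical finding that the peak is already present at aspect ratio $1.1$
\cite{latz}. The sum rules also limit the softening which a precursor can
produce. For ellipsoids with $l_{max}=2$ the blocks with $m\ne0$ contain the
single correlator $S_{22}^m(q,t)$. Consider such a block in the glass or at the
transition, with $\F[F]$ invertible and $\Delta>0$. Put
$\Lambda=B^\top\F[F]^{-1}B$ and $K=\F[P]$. The fixed point equation reads
$S-F=(S^{-1}+\Lambda^{-1})^{-1}$. From $\Delta\le S-F$ and $W\ge U^2$ we obtain,
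for the weight and the mean square frequency of the orientational band,
\begin{equation}
\Delta<\Lambda,\qquad
\frac{W}{I\Delta}\ge\frac{U^2}{I}\left(\frac1{S_{22}^m(q)}+\frac1\Lambda\right),
\qquad U=\frac{\sqrt6\,K_{TT}-qK_{TR}}{K_{TT}+q^2/S_{22}^m(q)} .
\end{equation}
For small $q$ and kernels of order one, $U^2\approx6$, and the first term is
the squared soft mode frequency $6/(IS_{22})$ of Ref.~\cite{source}. The second
term is the stiffness of the cage. A stiffening of this kind is known from the
linearized equations \cite{dipolar}; here it is a bound for the nonlinear
theory. As long as $\Lambda$ stays bounded and $U$ stays away from zero, a
growing $S_{22}^m(q)$ can neither increase the weight of the band without limit
nor drive its mean square frequency to zero. The precursor can still affect the
numbers $w_{op}$ and $\Delta$ through the static input.

In conclusion, the $I^{-1/2}$ law for the orientational peak follows from the
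nonlinear MMCT equations under conditions (A) and (B). It is part of a scaling
law for the whole low frequency spectrum, whose shape is fixed by
Eq.~(\ref{master}) and whose sum rules are given by Eq.~(\ref{sum}). The peak
exists because molecules with frozen orientations are caged more tightly than
rotating ones, $P\ne F$. The statements concern MMCT with finite cut-offs, not
the exact many particle dynamics. We have obtained no rate of convergence in
$I$, and we have not evaluated (A), (B) or the sum rules for the ellipsoid
input of Ref.~\cite{source}. Since $P$ and $W$ require only a static iteration,
they can be compared with simulations at large $I$ without solving the
equations of motion.

\end{document}
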